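\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{introcomparison}{(Thm.~\ref{comparison_theorem}) Comparison theorem}
\newtheorem*{introgeneral}{(Thm.~\ref{general_theorem}) $\gamma_n$ and $\beta_n$ theorem}
\newtheorem*{introduality}{(Thms.~\ref{duality_theorem}, \ref{norm_comparison}) Duality theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\len}{l}
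\DeclareMathOperator{\stl}{sl}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\scl}{scl}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{Sharp comparison and duality for stable W-length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Calegari and Zhuang showed that in a perfect group the stable length associated to the
$n$-fold commutator $\gamma_n$ is at most $2^{n-2}$ times stable commutator length.
We prove that the two lengths are equal, and that the same holds for every outer commutator
word. In an arbitrary group $G$, we identify stable $\gamma_n$-length with the stable mixed
commutator length of the pair $(G,G_{n-1})$, and the stable length of the $n$th derived word
with stable commutator length in $G^{(n-1)}$. These results follow from an exact form of Bavard
duality, valid for every conjugation-invariant norm which is bounded on the values of a
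solvability law.
\end{abstract}

\maketitle

\section{Introduction}

A subset $W$ of a free group determines a length function in every group $G$. The images of
elements of $W$ under homomorphisms to $G$ are called {\em $W$-words}, and they generate the verbal
subgroup $G_W$. Word length in these generators is the {\em $W$-length} $\len(g|W)$, and
$\stl(g|W)=\lim \len(g^n|W)/n$ is the {\em stable $W$-length}. For the word $[x,y]$ this is
stable commutator length, or $\scl$. Much of what is known about $\scl$ rests on
Bavard's theorem \cite{Bavard} that it is dual to homogeneous quasimorphisms; see
\cite{Calegari_scl}.

\medskip

Stable $W$-length for other words was introduced by Calegari and Zhuang \cite{CZ}. Their main
examples are the lower central words $\gamma_1=x$, $\gamma_n=[x,\gamma_{n-1}]$ and the derived words
$\beta_0=x$, $\beta_n=[\beta_{n-1},\beta_{n-1}]$, where the two entries of each bracket are
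written in disjoint variables. For $G$ perfect and $n\ge 2$ they proved
\begin{equation}\label{CZ_inequality}
\scl(g)\le \stl(g|\gamma_n)\le 2^{n-2}\scl(g).
\end{equation}
They also proved duality theorems, up to multiplicative constants, for $\gamma_n$ in perfect groups
and for $\beta_2$ in perfect groups where $\scl$ vanishes. The dual objects there are ``weak''
quasimorphisms, whose error on a pair of elements may grow with the lengths of those elements.
We know of no later improvement of \eqref{CZ_inequality}, and of no upper bound of this kind for
$\beta_n$ with $n\ge 2$.

Two related theories have developed since. For a normal subgroup $N$ of $G$, the {\em stable mixed
commutator length} $\scl_{G,N}$ is stable word length on $[G,N]$ in the generators $[g,x]$ with
$g\in G$ and $x\in N$. It has its own Bavard duality \cite{KKMM}, and it is now known exactly when
it is comparable to $\scl$ \cite{KKMMM_space, KKMMM_coarse}. For general conjugation-invariant norms,
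K\k{e}dra and Libman \cite{Kedra_Libman} extended the asymptotic cone construction of \cite{CZ}, and
K\k{e}dra \cite{Kedra} showed that undistorted elements are detected by {\em partial} quasimorphisms.
Genuine quasimorphisms do not suffice in general \cite{Brandenbursky_Kedra}.

\medskip

The main point of this paper is that they do suffice when the norm is bounded on the values of a
solvability law. We first show that such a norm makes high powers commute, with an error
which saves a power of the exponent. As in \cite{CZ}, the Hahn--Banach theorem then produces an
extremal function on the group. The power saving lets us sum errors over all dyadic scales, and so prove
that this function has finite defect. Finally, rigidity of the rotation quasimorphism of a
once-punctured torus converts finiteness of the defect into the sharp bound for it.

\subsection{Statement of results}

An {\em outer commutator word} is a word $[p,q]$ in which $p$ and $q$ have no variable in common, and
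each is either a variable or an outer commutator word. Examples are $\gamma_n$ for $n\ge 2$ and
$\beta_n$ for $n\ge 1$.

\begin{introcomparison}
Let $G$ be a perfect group and $w$ an outer commutator word. Then for every $g\in G$,
$$\stl(g|w)=\scl(g).$$
\end{introcomparison}

In \S~\ref{basic_section} we fix notation and define {\em tame} sets of words. A set $W$ is
tame, for instance, if every group obeying the law $W$ is solvable, or is an extension of a solvable
normal subgroup by a quotient of finite exponent. In \S~\ref{geometry_section} and
\S~\ref{rotation_section} we prove the following theorem, together with the refinement of its last
inequality which gives the Comparison theorem.

\begin{introduality}
Let $W$ be tame, let $G$ be any group, and let $g\in G_W$. Then
$$\stl(g|W)=\max_\phi \phi(g),$$
where $\phi$ ranges over the homogeneous quasimorphisms on $G_W$ which satisfy
$|\phi(xv)-\phi(x)|\le 1$ for all $x\in G_W$ and all $W$-words $v$. If $W$ lies in the commutator
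subgroup of the free group and $g\in[G_W,G_W]$, then $\stl(g|W)\le 2\scl_{G_W}(g)$.
\end{introduality}

In \S~\ref{general_section} we remove the hypothesis that $G$ is perfect. Write $G_n$ for the lower
central series, with $G_1=G$, and $G^{(n)}$ for the derived series, with $G^{(0)}=G$.

\begin{introgeneral}
In every group $G$,
\begin{align*}
\stl(g|\gamma_n)&=\scl_{G,G_{n-1}}(g) &&\text{for } n\ge 2 \text{ and } g\in G_n,\\
\stl(g|\beta_n)&=\scl_{G^{(n-1)}}(g) &&\text{for } n\ge 1 \text{ and } g\in G^{(n)}.
\end{align*}
\end{introgeneral}

We also settle several points left open in \cite{CZ}.
\begin{itemize}
\item The bound $\stl(\gamma_n|\gamma_n)\le 1-2^{1-n}$ proved there is not sharp for any $n\ge 3$.
The true value is $1/2$ (Corollary~\ref{one_half}).
\item Stable $\gamma_n$-length is either equal to $\scl$ on $G_n$ or not bounded by any multiple of
it. In free groups it is equal to $\scl$ (Corollary~\ref{dichotomy}).
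\item For every outer commutator word $w$, stable $w$-length vanishes in amenable groups, in groups
obeying a law, in subgroups of $\mathrm{PL}^+(I)$, and in irreducible higher rank lattices
(Corollary~\ref{vanishing_corollary}).
\item The number $\stl([x,y]^2|[x,y]^2)$, which was known to lie between $2/3$ and $4/5$, is $2/3$
(Proposition~\ref{square_proposition}).
\end{itemize}
We do not know whether the Duality theorem holds for words which are not tame; see
Question~\ref{wild_question}.

\section{Basic properties}\label{basic_section}

This section collects the identities, definitions and standard facts that we use.

\begin{notation}
We write $[x,y]=xyx^{-1}y^{-1}$ and $x^y=yxy^{-1}$. All words lie in a free group $F$ of countably
infinite rank. A group $G$ {\em obeys the law} $W$ if $G_W$ is trivial.
\end{notation}

\begin{lemma}\label{identities}
In any group, and for any $m\ge 1$:
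\begin{enumerate}
\item $[xy,z]=[y,z]^x[x,z]$ and $[x,yz]=[x,y][x,z]^y$;
\item $(xu)^mx^{-m}=u^xu^{x^2}\cdots u^{x^m}$;
\item $x^2y^2=[x,y]^x(xy)^2$;
\item $[s,s^x]=[s,[x,s]]$;
\item $[x,Ts]=[x^m,s][s,T]$, where $T=s^{x^{m-1}}\cdots s^{x^2}s^x$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first four are checked by expanding. For the last, $(Ts)^x=s^{x^m}T$, so
$[x,Ts]=s^{x^m}Ts^{-1}T^{-1}=(s^{x^m}s^{-1})(sTs^{-1}T^{-1})$.
\end{proof}

Identity (5) is a noncommutative form of $x^m-1=(x-1)(x^{m-1}+\cdots+1)$, a familiar tool
in the study of verbal width in solvable groups; compare \cite{Segal}.

\subsection{Norms and quasimorphisms}

\begin{definition}
A {\em norm} on a group $H$ is a function $\nu:H\to[0,\infty)$ with
$$\nu(1)=0,\qquad \nu(x^{-1})=\nu(x)=\nu(x^y),\qquad \nu(xy)\le\nu(x)+\nu(y).$$
It may vanish on nontrivial elements. Its {\em stabilization} is $\bar\nu(g)=\lim\nu(g^n)/n$. A function
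$\phi:H\to\R$ is {\em $1$-Lipschitz} if $|\phi(xu)-\phi(x)|\le\nu(u)$ for all $x,u\in H$.
\end{definition}

The basic example is $\len(\cdot|W)$ on $H=G_W$. For any norm, the pseudometric
$d(x,y)=\nu(x^{-1}y)$ is bi-invariant, and $d(x^m,y^m)\le m\,d(x,y)$ for $m\ge 1$. The quantity $\nu([x,y])$
is at most $2\min(\nu(x),\nu(y))$. By Lemma~\ref{identities}(1) it is subadditive in each variable, and
is unchanged when either variable is inverted.

For a function $\phi:H\to\R$ we write
$$c(x,y)=\phi(xy)-\phi(x)-\phi(y).$$
If $\phi$ is a class function then $c$ is symmetric. The function $\phi$ is {\em homogeneous} if
$\phi(x^n)=n\phi(x)$ for all $n\in\Z$, and is a {\em quasimorphism} if its {\em defect}
$D(\phi)=\sup|c(x,y)|$ is finite. Homogeneous quasimorphisms are class functions.

\begin{theorem}[Bavard \cite{Bavard}; see also \cite{Calegari_scl}, Chapter~2]\label{Bavard_theorem}
Every homogeneous quasimorphism $\phi$ on $H$ satisfies $D(\phi)=\sup_{x,y}\phi([x,y])$. For
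$g\in[H,H]$ one has $\scl_H(g)=\sup\phi(g)/2D(\phi)$, where the supremum is over homogeneous
quasimorphisms of nonzero defect, and is zero if there are none.
\end{theorem}

\subsection{Tame words}

\begin{definition}
Fix an integer $e\ge 1$. Define words
$$\sigma_0=x^e,\qquad \sigma_{j+1}=[\sigma_j,\sigma_j^{z_j}],$$
where $x,z_0,z_1,\dots$ are distinct variables, and let $\Sigma_j$ be the set of $\sigma_j$-words in
$H$. A norm on $H$ is {\em tame} if it is bounded on $\Sigma_k$ for some $e$ and $k$. A set $W\subset F$
is {\em tame} if $\sigma_k\in F_W$ for some $e$ and $k$.
\end{definition}

Thus $\Sigma_0$ is the set of $e$th powers, and $\Sigma_{j+1}$ consists of the commutators $[s,s']$
of conjugate elements $s,s'\in\Sigma_j$. Each $\Sigma_j$ is closed under conjugation. A norm which is bounded
on $\Sigma_k$ is bounded on $\Sigma_{k+1}$. If $W$ is tame, then every element of $\Sigma_k$ has
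$W$-length at most that of $\sigma_k$ in $F$, so every norm which is bounded on the $W$-words of $H$ is
tame.

\begin{example}\label{solvable_example}
If $F/F_W$ has a solvable normal subgroup containing all $e$th powers, then $W$ is tame. This applies
to $[x^m,y^n]$ for $m,n\ne 0$. It also applies to every outer commutator word $w$. Indeed
$G_{[p,q]}=[G_p,G_q]$ when $p$ and $q$ have disjoint variables, so by induction there is a $k$ with
$G^{(k)}\subset G_w$ for all $G$. In particular $G_w=G$ when $G$ is perfect.
\end{example}

\begin{example}\label{square_example}
In a group obeying the law $[x,y]^2$, let $s$ be a commutator. Then $s$, $s^z$ and $s^zs^{-1}=[z,s]$
all have trivial square, so $s$ commutes with $s^z$. Hence $\sigma_2$ is a law, and $[x,y]^2$ is tame.
\end{example}

\section{Geometry of tame norms}\label{geometry_section}

In this section we prove that the stabilization of a tame norm is computed by homogeneous
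quasimorphisms. The integer $e$ is fixed throughout.

\subsection{Commutators of powers}

\begin{lemma}\label{square_root_lemma}
Let $\nu$ be a norm on $H$, let $n\ge 1$ and $\epsilon\ge 1/n$, and let $a,s\in H$. Suppose that $\nu(a)\le 1$
and that $\nu([s,s^{a^l}])\le\epsilon n$ for $0\le l\le n$. Then
$$\nu([a^i,s])\le 9\sqrt\epsilon\,n\qquad\text{for }0\le i\le n.$$
\end{lemma}
\begin{proof}
Let $q=\lceil\sqrt\epsilon\,n\rceil$. Since $\sqrt\epsilon\,n\ge 1$, we have $q\le 2\sqrt\epsilon\,n$. Write
$i=mq+p$ with $0\le p<q$. Lemma~\ref{identities}(5), with $x=a^q$, gives
$$\nu([a^{mq},s])\le 2\nu(a^q)+\sum_{l=1}^{m-1}\nu([s,s^{a^{lq}}])\le 2q+\frac nq\,\epsilon n.$$
Also $\nu([a^p,s])\le 2q$. The sum of these two bounds is at most $9\sqrt\epsilon\,n$.
\end{proof}

\begin{lemma}\label{induction_lemma}
For each $k\ge 0$ there is a constant $C_k$, depending only on $k$ and $e$, with the following property.
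Let $n\ge 1$ and $\epsilon\ge 1/n$. If $\nu$ is a norm with $\nu(a),\nu(b)\le 1$ and $\nu\le\epsilon n$ on
$\Sigma_k$, then
$$\nu([a^i,b^j])\le C_k\,\epsilon^{4^{-k}}n\qquad\text{for }0\le i,j\le n.$$
\end{lemma}
\begin{proof}
Set $C_0=2(1+e)$ and $C_k=9\sqrt{10C_{k-1}}$. The left side is always at most $2n$, so we may assume
$\epsilon\le 1$. If $k=0$, then $a^i$ is an $e$th power times fewer than $e$ copies of $a$. Hence
$\nu(a^i)\le\epsilon n+e\le(1+e)\epsilon n$, which gives the claim.

For $k\ge 1$ we introduce a second norm, which measures failure to commute with powers of $b$:
$$\nu'(h)=\tfrac12\sup\{\nu([b^j,h^z]) : z\in H,\ 0\le j\le n\}.$$
It satisfies $\nu'\le\nu$. If $s\in\Sigma_{k-1}$, then each $[s,s^{b^l}]$ lies in $\Sigma_k$. So
Lemma~\ref{square_root_lemma}, applied with $b$ in place of $a$, shows that $\nu'\le 5\sqrt\epsilon\,n$ on
$\Sigma_{k-1}$. By the inductive hypothesis for $\nu'$,
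$$\nu'([a^l,b^j])\le 5C_{k-1}\,\epsilon^{2\cdot 4^{-k}}n\qquad\text{for }0\le l,j\le n.$$
Now take $s=b^j$. By Lemma~\ref{identities}(4),
$$\nu([s,s^{a^l}])=\nu([b^j,[a^l,b^j]])\le 2\nu'([a^l,b^j])\le\epsilon' n,$$
where $\epsilon'=10C_{k-1}\epsilon^{2\cdot 4^{-k}}\ge\epsilon$. A second application of
Lemma~\ref{square_root_lemma} gives $\nu([a^i,b^j])\le 9\sqrt{\epsilon'}\,n$, as required.
\end{proof}

Applying this to $\nu/r$ with $\epsilon=1/n$, we obtain the estimate we need.

\begin{proposition}[power saving]\label{power_saving}
Let $r>0$, and suppose that $\nu(a),\nu(b)\le r$ and $\nu\le r$ on $\Sigma_k$. Then, with $\delta=4^{-k}$,
$$\nu([a^n,b^n])\le C_k\,r\,n^{1-\delta}\qquad\text{for all }n\ge 1.$$
\end{proposition}

\subsection{Asymptotic cone}

\begin{definition}
A function $\phi:H\to\R$ is {\em admissible} for $\nu$ if it is a homogeneous $1$-Lipschitz class
function, and $c(a^n,b^n)/n\to 0$ as $n\to\infty$ for each pair $a,b\in H$.
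\end{definition}

The next proof follows the method of \cite[\S~3]{CZ}, which is to apply the Hahn--Banach theorem to an
abelian subgroup of an asymptotic cone. Working along powers of $2$ makes ultrafilters unnecessary.

\begin{proposition}\label{admissible_exists}
If $\nu$ is tame and $g\in H$, there is an admissible $\phi$ with $\phi(g)=\bar\nu(g)$.
\end{proposition}
\begin{proof}
Consider the group of sequences $(h_j)_{j\ge 0}$ in $H$ for which
$$\|(h_j)\|=\limsup_j 2^{-j}\nu(h_j)$$
is finite. This is a norm, and we divide by the normal subgroup on which it vanishes. Let $\rho(x)$ be
the class of $(x^{2^j})_j$, and let $A$ be the subgroup generated by all the $\rho(x)$. By
Proposition~\ref{power_saving}, $A$ is abelian. We write it additively.

Every $\alpha\in A$ is represented by a sequence $(x_1^{2^j}\cdots x_l^{2^j})_j$, and $2\alpha$ is
represented by the same sequence shifted by one place. So $\|2\alpha\|=2\|\alpha\|$. For $0\le m\le 2^j$ it
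follows that $2^j\|\alpha\|\le\|m\alpha\|+(2^j-m)\|\alpha\|$, and hence $\|m\alpha\|=m\|\alpha\|$. The norm
therefore extends to $A\otimes\Q$, whose completion is a real Banach space. By Hahn--Banach there is
a homomorphism $f:A\to\R$ with $|f|\le\|\cdot\|$ and $f(\rho(g))=\|\rho(g)\|=\bar\nu(g)$.

Set $\phi=f\circ\rho$. It is homogeneous. It is a class function because $d((x^z)^m,x^m)\le 2\nu(z)$, and it
is $1$-Lipschitz because $d(x^m,y^m)\le m\,d(x,y)$. By Lemma~\ref{identities}(3), for $0\le i<j$,
$$d\Big(\big(a^{2^i}b^{2^i}\big)^{2^{j-i}},\big(a^{2^{i+1}}b^{2^{i+1}}\big)^{2^{j-i-1}}\Big)
\le 2^{j-i-1}\nu([a^{2^i},b^{2^i}]).$$
Summing over $i$ and letting $j\to\infty$ gives
$$|c(a,b)|\le\|\rho(ab)-\rho(a)-\rho(b)\|\le\sum_{i\ge 0}2^{-i-1}\nu([a^{2^i},b^{2^i}]).$$
Replace $a,b$ by $a^n,b^n$. Proposition~\ref{power_saving} then shows that $c(a^n,b^n)=O(n^{1-\delta})$.
\end{proof}

\subsection{Finiteness of the defect}

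The main step is the following.

\begin{theorem}\label{finite_defect}
A function which is admissible for a tame norm is a quasimorphism.
\end{theorem}

Fix a tame norm $\nu$ and an admissible $\phi$. After rescaling both, we may assume that $\nu\le 1/2$ on
$\Sigma_k$, where $k\ge 1$. Let $\delta=4^{-k}$. In this subsection $C$ denotes a constant, which may change
from line to line but does not depend on any group element or on the parameters $r,m,n,L,J$.

Put $\Delta_u(x)=\phi(xu)-\phi(x)$, and let $\mu(u)$ be the oscillation of this function:
$$\mu(u)=\sup_x\Delta_u(x)-\inf_x\Delta_u(x)\le 2\nu(u).$$
The relations
\begin{equation}\label{cocycle}
\begin{gathered}
\Delta_{uv}(x)=\Delta_u(x)+\Delta_v(xu),\\
\Delta_{u^{-1}}(xu)=-\Delta_u(x),\qquad \Delta_{u^z}(x^z)=\Delta_u(x)
\end{gathered}
\end{equation}
show that $\mu$ is a norm. Since $c(x,u)=\Delta_u(x)-\Delta_u(1)$,
\begin{equation}\label{mu_versus_c}
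\sup_x|c(x,u)|\le\mu(u)\le 2\sup_x|c(x,u)|.
\end{equation}
We must show that $\mu$ is bounded. We do this by bounding $\mu(u)$ by a smaller power of itself.

\begin{lemma}\label{uniform_lemma}
If $r\ge 1$ and $\mu(a),\mu(b)\le r$, then $|c(a^n,b^n)|\le Crn^{1-\delta}$ for all $n\ge 1$.
\end{lemma}
\begin{proof}
By \eqref{cocycle}, the formula $\tilde\nu(u,t)=\sup_x|\Delta_u(x)-t|$ defines a norm on $H\times\R$. Since
$k\ge 1$, the $\sigma_k$-words in this group form the set $\Sigma_k\times\{0\}$, on which $\tilde\nu\le 1/2$.
By \eqref{mu_versus_c}, the elements $(a,\phi(a))$ and $(b,\phi(b))$ have norm at most $r$. So
Proposition~\ref{power_saving} gives $\tilde\nu([a^n,b^n],0)\le Crn^{1-\delta}$. By Lemma~\ref{identities}(3),
$$|c(a^{2n},b^{2n})-2c(a^n,b^n)|=|\phi(a^{2n}b^{2n})-\phi((a^nb^n)^2)|\le Crn^{1-\delta}.$$
Admissibility says that $2^{-i}c(a^{2^in},b^{2^in})\to 0$. Hence
$$|c(a^n,b^n)|\le\sum_{i\ge 0}2^{-i-1}Cr(2^in)^{1-\delta},$$
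and the lemma follows by summing the geometric series.
\end{proof}

For $r\ge 1$ define nondecreasing functions
\begin{align*}
P(r)&=\sup\{|c(x,u)| : x,u\in H,\ \mu(x)\le r,\ \mu(u)\le r\},\\
P_j(r)&=\sup\{|c(x,u)| : x\in H,\ u\in\Sigma_j,\ \mu(x)\le r,\ \mu(u)\le r\}.
\end{align*}
All of them are at most $r$. Call such a function {\em small} if it is at most $Cr^{1-\eta}$ for some $C$ and
some $0<\eta<1$. Since $P_k\le 1$, the function $P_k$ is small.

\begin{lemma}\label{descent_lemma}
If $P_{j+1}$ is small, then so is $P_j$.
\end{lemma}
\begin{proof}
Suppose $P_{j+1}(r)\le Cr^{1-\eta}$. Fix $u\in\Sigma_j$ and $x\in H$ with $\mu(u),\mu(x)\le r$.

First let $s$ and $s'$ be conjugates of $u$, so that $[s,s']\in\Sigma_{j+1}$. We have
$[s^{i+1},s']=[s,s']^{s^i}[s^i,s']$, and $\mu$ is at most $2r$ on both factors. By induction on $i$,
$$|\phi([s^i,s'])-i\,\phi([s,s'])|\le i\,P_{j+1}(2r).$$
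But $|\phi([s^i,s'])|\le 2\nu(s')$ for all $i$. Therefore $|\phi([s,s'])|\le P_{j+1}(2r)$.

Next consider a product of $L\ge 2$ conjugates of $u$. In whatever order the factors are taken, $\mu$ is at
most $Lr$ on the product. Exchanging two adjacent factors multiplies the product by a commutator $[s,s']$ of
the kind just considered. It therefore changes $\phi$ by at most $2P_{j+1}(Lr)\le CLr^{1-\eta}$. An arbitrary
reordering takes fewer than $L^2$ exchanges, so it changes $\phi$ by at most $CL^3r^{1-\eta}$.

Suppose that $a$ and $b$ are products of conjugates of $u$, with at most $m$ factors in total. Then
$(ab)^n$ is a reordering of $a^nb^n$, so
$$|n\,c(a,b)-c(a^n,b^n)|=|\phi((ab)^n)-\phi(a^nb^n)|\le C(mn)^3r^{1-\eta}.$$
Since $\mu(a),\mu(b)\le mr$, Lemma~\ref{uniform_lemma} gives
\begin{equation}\label{reordering_estimate}
|c(a,b)|\le Cr\,(m^3n^2r^{-\eta}+mn^{-\delta})\qquad\text{for all }n\ge 1.
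\end{equation}

Finally put $y=xu$ and $u_i=u^{x^i}$. Applying $\phi$ to both sides of $y^mx^{-m}=u_1\cdots u_m$, we find
$$m\,c(x,u)=\sum_{i=1}^{m-1}c(u_1\cdots u_i,u_{i+1})-c(y^m,x^{-m}).$$
We bound the sum by \eqref{reordering_estimate}, and the last term by Lemma~\ref{uniform_lemma}, using
$\mu(y)\le 2r$. Thus for all $m,n\ge 1$,
$$|c(x,u)|\le Cr\,(m^3n^2r^{-\eta}+mn^{-\delta}+m^{-\delta}).$$
Take $n=\lceil r^{\eta/6}\rceil$ and $m=\lceil n^{\delta/2}\rceil\le n$. The three terms in parentheses are
$O(r^{-\eta/6})$, $O(n^{-\delta/2})$ and $O(n^{-\delta^2/2})$. Hence $P_j(r)\le Cr^{1-\eta\delta^2/12}$.
\end{proof}

\begin{lemma}\label{P_small}
The function $P$ is small.
\end{lemma}
\begin{proof}
By Lemma~\ref{descent_lemma} and downward induction, $P_0(r)\le Cr^{1-\eta}$ for some $0<\eta<1$. If $e=1$
then $P=P_0$, so assume $e\ge 2$. Fix $u$ with $\mu(u)\le r$, and for $R\ge r$ let
$$f(R)=\sup\{|c(x,u)| : \mu(x)\le R\}\le r.$$
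Given $x$ with $\mu(x)\le R$, put $x_i=(xu)^ix^{e-i}$ for $0\le i\le e$. Then $\mu(x_i)\le 2eR$, and $x_iu$ is
conjugate to $x_{i+1}$ for $i<e$. So
$$\sum_{i=0}^{e-1}c(x_i,u)=\phi((xu)^e)-\phi(x^e)-e\phi(u)=e\,c(x,u).$$
Since $x_0\in\Sigma_0$ and $c$ is symmetric, this shows
$$f(R)\le\tfrac1e P_0(2eR)+\big(1-\tfrac1e\big)f(2eR).$$
Iterating $J$ times,
$$f(r)\le P_0((2e)^Jr)+\big(1-\tfrac1e\big)^Jr\le C(2e)^Jr^{1-\eta}+\big(1-\tfrac1e\big)^Jr.$$
Let $J$ be the largest integer with $(2e)^J\le r^{\eta/2}$. Then both terms are small functions of $r$, and they do not
depend on $u$.
\end{proof}

It remains to remove the restriction on $\mu(x)$ in the definition of $P$.

\begin{proof}[Proof of Theorem~\ref{finite_defect}]
Choose $\eta$ with $P(r)\le Cr^{1-\eta}$. Let $x,u\in H$ be arbitrary, and put $r=\max(1,\mu(u))$, $y=xu$ and
$U_n=y^nx^{-n}$. Since $U_n$ is a product of $n$ conjugates of $u$, we have $\mu(U_n)\le nr$, however large $\mu(x)$
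may be. From $U_{2n}=U_n^{y^n}U_n$ we get
$$|\phi(U_{2n})-2\phi(U_n)|\le P(nr).$$
Now $\phi(U_1)=\phi(u)$, while $\phi(U_n)/n\to\phi(y)-\phi(x)$ by admissibility. Therefore
$$|c(x,u)|\le\sum_{i\ge 0}2^{-i-1}P(2^ir)\le Cr^{1-\eta}.$$
Taking the supremum over $x$ and using \eqref{mu_versus_c}, we obtain
$\mu(u)\le C\max(1,\mu(u))^{1-\eta}$. As $\mu(u)$ is finite, it is at most $\max(1,C^{1/\eta})$.
\end{proof}

\subsection{Duality}

For a function $\phi$ on $G_W$, let $L_W(\phi)$ be the supremum of $|\phi(xv)-\phi(x)|$ over all $x\in G_W$ and
all $W$-words $v$ in $G$. This is the Lipschitz constant of $\phi$ for $W$-length.

\begin{theorem}[Duality theorem]\label{duality_theorem}
Let $\nu$ be a tame norm on $H$ and let $g\in H$. Then $\bar\nu(g)$ is the maximum of $\phi(g)$ over all $1$-Lipschitz
homogeneous quasimorphisms $\phi$ on $H$.

In particular, if $W$ is tame, $G$ is any group and $g\in G_W$, then $\stl(g|W)$ is the maximum of $\phi(g)$ over
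all homogeneous quasimorphisms $\phi$ on $G_W$ with $L_W(\phi)\le 1$.
\end{theorem}
\begin{proof}
Any such $\phi$ satisfies $\phi(g)=\phi(g^n)/n\le\nu(g^n)/n$, so $\phi(g)\le\bar\nu(g)$. Equality is attained, by
Proposition~\ref{admissible_exists} and Theorem~\ref{finite_defect}.
\end{proof}

\section{Rotation numbers}\label{rotation_section}

The bound on the defect given by \S~\ref{geometry_section} is very poor. In this section we show that once the
defect is known to be finite, it obeys a much better bound. The idea of finding a $W$-word inside a nearly extremal
configuration comes from Calegari's proof that $\scl$ vanishes in groups obeying a law \cite{Calegari_laws}.

\subsection{Rigidity}

Let $E$ be the free group on $a,b$. Regard the letters $a,b,a^{-1},b^{-1}$ as steps east, north, west and south.
In a cyclically reduced word, each cyclically consecutive pair of letters turns left, turns right or goes
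straight. For $h\in E$, define
$$\rot(h)=\tfrac14\big(\#\text{left turns}-\#\text{right turns}\big),$$
computed on a cyclic reduction of $h$, with $\rot(1)=0$. This is an integer-valued class function. It vanishes on
the four letters, and $\rot(h^{-1})=-\rot(h)$. A nonempty cyclic word with only left turns is $[a,b]^n$, where
$n=\rot(h)\ge 1$.

Suppose instead that $h$ has a consecutive pair $pq$ which is not a left turn. Let $l$ be the letter for which $pl$ is a
left turn, and make the replacement
$$p\,q\ \longrightarrow\ p\,(l\,p^{-1}l^{-1})\,q.$$
We call this {\em adding a curl}. The new word is cyclically reduced, and is conjugate to $xh$ for some conjugate $x$
of a letter. A straight pair is replaced by four left turns. A right turn is replaced by three left turns and a
straight pair. In both cases $\rot$ increases by exactly $1$. After finitely many curls only left turns remain.

The function $\rot$ is the rotation quasimorphism of a hyperbolic once-punctured torus. Calegari \cite{Calegari_faces}
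proved that, up to scale and homomorphisms, it is the only extremal quasimorphism for $[a,b]$; see also
\cite[\S~4.2]{Calegari_scl}. We need an approximate form of this fact, and curls give a short proof.

\begin{lemma}\label{rigidity_lemma}
For each $h\in E$ there is a constant $K_h$ with the following property. Let $D,\epsilon\ge 0$, and let $\psi$ be a homogeneous
quasimorphism on $E$ with $D(\psi)\le D$, $\psi(a)=\psi(b)=0$ and $\psi([a,b])\ge D-\epsilon$. Then
$$|\psi(h)-D\rot(h)|\le K_h\,\epsilon.$$
\end{lemma}
\begin{proof}
We may assume $h\ne 1$. For some $m$ depending only on $h$, adding $m$ curls turns $h$ into $[a,b]^n$, where
$n=\rot(h)+m\ge 1$. Each curl changes $\psi$ by at most $D$, since $\psi$ vanishes on conjugates of letters. So
$$\psi(h)\ge n(D-\epsilon)-mD=D\rot(h)-n\epsilon.$$
The same argument for $h^{-1}$ gives the upper bound.
\end{proof}

\begin{definition}
For $W\subset[F,F]$, let $\lambda(W)\in[0,\infty]$ be the supremum of $|\rot(xv)-\rot(x)|$ over all $x\in E$ and all
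$W$-words $v$ in $E$. Allowing $v$ to be the inverse of a $W$-word does not change the supremum.
\end{definition}

\begin{proposition}[defect inequality]\label{defect_inequality}
Let $W\subset[F,F]$. Let $\phi$ be a homogeneous quasimorphism on $H$ with $|\phi(xv)-\phi(x)|\le 1$ for all $x\in H$ and
all $W$-words $v$ in $H$. Then $D(\phi)\le 1/\lambda(W)$.
\end{proposition}
\begin{proof}
Fix $x\in E$ and a $W$-word $v$ in $E$, and write $D=D(\phi)$. Given $\epsilon>0$, Theorem~\ref{Bavard_theorem} provides a
homomorphism $\theta:E\to H$ with $\phi(\theta([a,b]))\ge D-\epsilon$. Subtract a homomorphism $E\to\R$ from
$\phi\circ\theta$ to obtain $\psi$ with $\psi(a)=\psi(b)=0$. This homomorphism vanishes on $[a,b]$ and on $v$, and
$\theta(v)$ is a $W$-word. So $|\psi(xv)-\psi(x)|\le 1$, and Lemma~\ref{rigidity_lemma} gives
$$D\,|\rot(xv)-\rot(x)|\le 1+(K_{xv}+K_x)\,\epsilon.$$
Let $\epsilon\to 0$, and then take the supremum over $x$ and $v$.
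\end{proof}

\begin{lemma}\label{lambda_lemma}
\begin{enumerate}
\item If $W\subset[F,F]$ contains a nontrivial word, then $\lambda(W)\ge 1$.
\item If $p$ and $q$ are nontrivial words in disjoint variables and $m\ge 1$, then $\lambda([p,q]^m)\ge m+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $F$ embeds in $E$, every nontrivial word has a nontrivial value in $E$.

For (1), let $v\ne 1$ be a $W$-word in $E$. If $\rot(v)\ne 0$, take $x=1$. Otherwise we can add a curl to $v$, which gives
an $x$ with $\rot(x)=0$ and $\rot(xv)=1$.

For (2), note that the set of $p$-words in $E$ is preserved by all endomorphisms. Take a nontrivial cyclically reduced
$p$-word. After permuting and inverting the generators, it contains the letter $a$. Substitute $a^2$ for $a$, and
permute cyclically so as to cut a subword $aa$ in the middle. We obtain a reduced $p$-word $X$, of length at least $2$,
which begins and ends with $a$. In the same way there is a reduced $q$-word $Y$ which begins and ends with $b$.

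The word $XYX^{-1}Y^{-1}$ is cyclically reduced. In the count defining $\rot$, the turns inside $X$ and $Y$ cancel those inside
$X^{-1}$ and $Y^{-1}$, and the four junctions are left turns. So $v=[X,Y]^m$ has $\rot(v)=m$. Its length exceeds $4m$, so
not all of its consecutive pairs are left turns. Adding a curl gives an $x$ with $\rot(x)=0$ and $\rot(xv)=m+1$.
\end{proof}

\subsection{Comparison with stable commutator length}

\begin{theorem}\label{norm_comparison}
Let $W\subset[F,F]$ be tame, and let $\nu$ be a norm on $H$ which is at most $1$ on $W$-words. Then for $g\in[H,H]$,
$$\bar\nu(g)\le\frac{2}{\lambda(W)}\scl_H(g)\le 2\scl_H(g).$$
This applies in particular to $\nu=\len(\cdot|W)$ on $H=G_W$, for any group $G$.
\end{theorem}
\begin{proof}
By Theorem~\ref{duality_theorem} there is a $1$-Lipschitz homogeneous quasimorphism $\phi$ with
$\bar\nu(g)=\phi(g)\le 2D(\phi)\scl_H(g)$. Apply Proposition~\ref{defect_inequality}. Since $\sigma_k\ne 1$ in $F$, the set
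$W$ contains a nontrivial word, and Lemma~\ref{lambda_lemma}(1) gives the second inequality.
\end{proof}

\begin{theorem}[Comparison theorem]\label{comparison_theorem}
Let $G$ be a perfect group and $w$ an outer commutator word. Then $\stl(g|w)=\scl(g)$ for every $g\in G$.

The same holds whenever $w=[p,q]$ is tame, $p$ and $q$ have disjoint variables, and $G=G_w$.
\end{theorem}
\begin{proof}
By Example~\ref{solvable_example}, the first statement is a case of the second. Every $w$-word is a commutator, so
$\scl(g)\le\stl(g|w)$. By Lemma~\ref{lambda_lemma}(2) we have $\lambda(w)\ge 2$, so Theorem~\ref{norm_comparison} gives the
reverse inequality.
\end{proof}

\section{Groups which are not perfect}\label{general_section}

In general the quasimorphisms given by Theorem~\ref{duality_theorem} are defined only on $G_w$. To compare them with a
commutator length in a larger group, we need to control their values on commutators of elements outside $G_w$.

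\subsection{Lower central and derived words}

In this subsection $w=[p,q]$ is either $\gamma_n=[x,\gamma_{n-1}]$ with $n\ge 2$, or $\beta_n=[\beta_{n-1},\beta_{n-1}]$ with
$n\ge 1$. Recall that $G_w=[G_p,G_q]$, and note that $G_q\subset G_p$.

\begin{lemma}\label{invariance_lemma}
Let $\phi$ be a homogeneous quasimorphism on $G_w$ with $L_w(\phi)<\infty$. Then
\begin{enumerate}
\item $\phi$ is invariant under conjugation by $G_p$;
\item $|\phi([a,b])|\le D(\phi)$ for all $a\in G_p$ and $b\in G_q$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $z$ be a $p$-word, let $h\in G_w$, and put $f(j)=\phi(h^{z^j})$ for $j\in\Z$. Then $|f(j)|\le L_w(\phi)\len(h|w)$, so $f$ is
bounded. Write $\ad(y)=[z,y]=y^zy^{-1}$. For every $y$, the element $\ad^n(y)$ is a $w$-word. This is clear for $\gamma_n$. For
$\beta_n$, the element $z$ is a $\beta_i$-word for each $i<n$, so by induction $\ad^i(y)$ is a $\beta_i$-word for each $i\le n$.

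Take $y=(h^{z^j})^m$. Expanding $\ad^n(y)$ as a product of $2^n$ conjugates of $y^{\pm1}$ by powers of $z$ gives
$$\Big|\phi(\ad^n(y))-m\sum_{i=0}^n(-1)^{n-i}\binom ni f(j+i)\Big|\le 2^nD(\phi).$$
The first term is bounded independently of $m$, so the sum vanishes for every $j$. Thus $f$ is a polynomial. Being bounded, it
is constant. This proves (1), since the $p$-words generate $G_p$.

We prove (2) by induction on $n$. Fix $a\in G_p$. For $b\in G_q$ put $s_m=\phi([a^m,b])$. By (1) and
Lemma~\ref{identities}(1), $|s_{m+m'}-s_m-s_{m'}|\le D(\phi)$. Hence $\omega(b)=\lim s_m/m$ exists, and
$$|\omega(b)-\phi([a,b])|\le D(\phi).$$
It suffices to show that $\omega=0$. From $[a^m,bb']=[a^m,b][a^m,b']^b$ and (1), we see that $\omega:G_q\to\R$ is a homomorphism.
If $b$ is a $q$-word then $\len([a,b]|w)\le\len(a|p)$, again by Lemma~\ref{identities}(1). So $\omega$ is bounded on $q$-words.

If $q$ is a variable, then $\omega$ is a bounded homomorphism, and is zero. Otherwise we apply the inductive hypothesis to
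$\omega$, which has $L_q(\omega)<\infty$ and $D(\omega)=0$. It shows that $\omega$ vanishes on all $q$-words, and hence on $G_q$.
\end{proof}

\begin{theorem}[$\gamma_n$ and $\beta_n$ theorem]\label{general_theorem}
In every group $G$,
\begin{align*}
\stl(g|\gamma_n)&=\scl_{G,G_{n-1}}(g) &&\text{for } n\ge 2 \text{ and } g\in G_n,\\
\stl(g|\beta_n)&=\scl_{G^{(n-1)}}(g) &&\text{for } n\ge 1 \text{ and } g\in G^{(n)}.
\end{align*}
\end{theorem}
\begin{proof}
In both cases the right side is $\scl_{G_p,G_q}(g)$. Every $w$-word has the form $[a,b]$ with $a\in G_p$ and $b\in G_q$, so
$\scl_{G_p,G_q}(g)\le\stl(g|w)$.

Conversely, by Theorem~\ref{duality_theorem} there is a homogeneous quasimorphism $\phi$ on $G_w$ with $L_w(\phi)\le 1$ and
$\phi(g)=\stl(g|w)$. By Proposition~\ref{defect_inequality} and Lemma~\ref{lambda_lemma}(2), $D(\phi)\le 1/2$. Suppose that $g^m$ is
a product of $N$ elements $[a,b]^{\pm1}$ with $a\in G_p$ and $b\in G_q$. Then Lemma~\ref{invariance_lemma}(2) gives
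$m\phi(g)\le 2ND(\phi)\le N$. Hence $\stl(g|w)\le\scl_{G_p,G_q}(g)$.
\end{proof}

The next corollary answers the question which ends \cite[\S~2]{CZ}.

\begin{corollary}\label{one_half}
In the free group, $\stl(\gamma_n|\gamma_n)=1/2$ for $n\ge 2$ and $\stl(\beta_n|\beta_n)=1/2$ for $n\ge 1$. More generally
$\stl([a,b]|w)=1/2$ whenever $a\in F_p$ and $b\in F_q$ do not commute.
\end{corollary}
\begin{proof}
With $g=[a,b]$ and $\phi$ as in the last proof, $\stl(g|w)=\phi([a,b])\le D(\phi)\le 1/2$. On the other hand
$\stl(g|w)\ge\scl(g)$, and $\scl\ge 1/2$ on nontrivial elements of $[F,F]$ by Duncan--Howie \cite{Duncan_Howie}.
\end{proof}

\begin{remark}
In particular the elements $[z,[x_1,y_1]\cdots[x_n,y_n]]$ of \cite[\S~4]{CZ} have stable $\gamma_3$-length $1/2$. The value $1$ is
stated for them in the introduction of that paper, but only the upper bound of $1$ is proved or needed there.
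\end{remark}

Calegari and Zhuang also asked whether $\stl(\cdot|\gamma_3)$ and $\scl$ are comparable in every group. A negative answer already
follows from the theorem of Maruyama, Matsushita and Mimura \cite{MMM} that $\scl_{G,G_2}$ is not comparable to $\scl_G$ when $G$
is a closed orientable surface group of genus at least $2$. We can now say exactly when comparison holds.

For $N$ normal in $G$, let $\mathcal W(G,N)$ be the space of $G$-invariant homogeneous quasimorphisms on $N$, modulo the span of
the $G$-invariant homomorphisms and the restrictions of homogeneous quasimorphisms on $G$. Kawasaki, Kimura, Maruyama,
Matsushita and Mimura proved the following three facts.
\begin{itemize}
\item There is a $C$ with $\scl_{G,N}\le C\scl_G$ on $[G,N]$ if and only if $\mathcal W(G,N)=0$ \cite[Thm.~A]{KKMMM_coarse}.
\item If $\mathcal W(G,N)=0$ and $G/N$ is solvable, then $\scl_{G,N}=\scl_G$ on $[G,N]$ \cite[Thm.~2.1]{KKMMM_space}.
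\item If $G/N$ is amenable, then $\dim\mathcal W(G,N)\le\dim H^2(G;\R)$ \cite[Thm.~1.10]{KKMMM_space}.
\end{itemize}
Taking $N=G_{n-1}$ and applying Theorem~\ref{general_theorem}, we deduce:

\begin{corollary}\label{dichotomy}
For any group $G$ and any $n\ge 2$, the following are equivalent:
\begin{enumerate}
\item $\stl(\cdot|\gamma_n)\le C\scl_G$ on $G_n$, for some constant $C$;
\item $\stl(\cdot|\gamma_n)=\scl_G$ on $G_n$;
\item $\mathcal W(G,G_{n-1})=0$.
\end{enumerate}
They hold for all $n$ if $H^2(G;\R)=0$, and in particular if $G$ is free.
\end{corollary}

\subsection{Vanishing}

We use a theorem of Fern\'andez-Alcober and Morigi \cite[Thm.~B]{FAM}. If $w$ is an outer commutator word and $S$ is solvable,
there is a finite series of normal subgroups of $S$ from $1$ to $S_w$, each section of which is generated by elements whose powers
are all $w$-words in that section. In particular, if $S_w\ne 1$, then some nontrivial element of $S$ has only $w$-words as its
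powers.

\begin{proposition}\label{vanishing_proposition}
Let $w$ be an outer commutator word. If $\scl_{G_w}$ vanishes on $[G_w,G_w]$, then $\stl(\cdot|w)$ vanishes on $G_w$.
\end{proposition}
\begin{proof}
Let $\phi$ be a homogeneous quasimorphism on $G_w$ with $L_w(\phi)\le 1$. By Theorem~\ref{duality_theorem} it is enough to show that
$\phi=0$. By Theorem~\ref{Bavard_theorem}, $\phi$ is a homomorphism. For $h\in G_w$ put
$$\|h\|=\sup_{z\in G}|\phi(h^z)|\le\len(h|w).$$
The elements with $\|h\|=0$ form a normal subgroup $M$ of $G$ containing $[G_w,G_w]$. So $S=G/M$ is solvable, and $\|\cdot\|$ descends
to $S_w=G_w/M$. There it is positive on nontrivial elements, is at most $1$ on $w$-words, and satisfies $\|h^m\|=|m|\,\|h\|$. Thus no
nontrivial element of $S$ has only $w$-words as its powers. It follows that $M=G_w$, so $\phi=0$.
\end{proof}

\begin{corollary}\label{vanishing_corollary}
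For every outer commutator word $w$, stable $w$-length vanishes identically in amenable groups, in groups obeying a nontrivial law, and
in subgroups of $\mathrm{PL}^+(I)$. It also vanishes in irreducible lattices in connected semisimple Lie groups with finite center,
no compact factors and real rank at least $2$.
\end{corollary}
\begin{proof}
The first three classes are closed under passing to subgroups, and $\scl$ vanishes in each of them; see \cite{Calegari_scl},
\cite{Calegari_laws} and \cite{Calegari_PL} respectively. If $G$ is a lattice as stated, then $G_w$ is a normal subgroup with solvable
quotient, so it has finite index by Margulis' normal subgroup theorem. It is therefore a lattice of the same kind, and its $\scl$
vanishes by Burger--Monod \cite{Burger_Monod}.
\end{proof}

\subsection{Other words}

The constant $2/\lambda(W)$ can be sharp for words which are not commutators.

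\begin{proposition}\label{square_proposition}
Let $w=[x,y]^2$. For every group $G$ and every $g\in G_w$,
$$\stl(g|w)=\tfrac23\scl_G(g).$$
In particular $\stl([x,y]^2|[x,y]^2)=2/3$ in the free group.
\end{proposition}
\begin{proof}
A homogeneous quasimorphism $\psi$ on $G$ is bounded by $2D(\psi)$ on $w$-words, so $\psi(g)\le 3D(\psi)\stl(g|w)$. By
Theorem~\ref{Bavard_theorem}, $\scl_G(g)\le\frac32\stl(g|w)$. This half of the statement is already in \cite{CZ}.

For the other half, choose a homogeneous quasimorphism $\phi$ on $G_w$ with $L_w(\phi)\le 1$ and $\phi(g)=\stl(g|w)$, using
Example~\ref{square_example} and Theorem~\ref{duality_theorem}. By Proposition~\ref{defect_inequality} and
Lemma~\ref{lambda_lemma}(2), its defect $D$ is at most $1/3$. For $h\in G_w$ and $z\in G$, the quantity
$\phi([z,h^m]^2)=2m(\phi(h^z)-\phi(h))+O(1)$ is bounded in $m$. So $\phi$ is $G$-invariant.

By Example~\ref{square_example}, the normal closure of any commutator in $G/G_w$ is an elementary abelian $2$-group. So every finitely
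generated subgroup of $[G,G]/G_w$ is a solvable torsion group, and is finite. Extend $\phi$ to a homogeneous $G$-invariant function on
$[G,G]$ by $\phi(h)=\phi(h^m)/m$, where $m\ge 1$ and $h^m\in G_w$.

We claim that the extension still has defect $D$. Given $h_1,h_2\in[G,G]$, map the fundamental group of a pair of pants to $[G,G]$ so that
the boundary curves go to $h_1$, $h_2$ and $(h_1h_2)^{-1}$. The preimage of $G_w$ defines a cover of finite degree $d$. If the cover has genus
$\kappa$ and $l$ boundary curves, then $2\kappa+l-2=d$. The values of $\phi$ on these boundary curves add up to $-d\,c(h_1,h_2)$. In $G_w$, a product
of the $l$ boundary elements and $\kappa$ commutators is trivial. Hence $d\,|c(h_1,h_2)|\le(l+\kappa-2)D+\kappa D=dD$, which proves the claim.

For $a,b\in G$ we have $|\phi([a^m,b])|=\frac12|\phi([a^m,b]^2)|\le\frac12$. Also $[a^m,b]$ is a product of $m$ conjugates of $[a,b]$. Letting
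$m\to\infty$ shows that $|\phi([a,b])|\le D$. Therefore $m\phi(g)\le 2D\cl_G(g^m)$, where $\cl_G$ is commutator length, and
$\stl(g|w)\le\frac23\scl_G(g)$. The last assertion follows from $\scl([x,y])=1/2$.
\end{proof}

Not every word is tame. For example, the restricted wreath product $A_5\wr\Z$ obeys the law $[x,y]^{30}$. It obeys no law $\sigma_k$, because
$\sigma_1$ takes a nontrivial value in the base group, and no nontrivial element of the base group commutes with all its conjugates.
Proposition~\ref{defect_inequality} holds for such words, but the arguments of \S~\ref{geometry_section} do not apply to them.

\begin{question}\label{wild_question}
Does the conclusion of Theorem~\ref{duality_theorem} hold for every norm which is bounded on the values of some nontrivial word?
\end{question}

\end{document}
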